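\documentclass[epj,nopacs]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\MG}{M_{\rm GUT}}
\newcommand{\ms}{m_{\rm soft}}

\begin{document}
\title{Radiative breaking of SO(10) to the MSSM along a single flat direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
An SO(10) model is constructed in which the running of soft masses generates the unification scale from the Planck scale. The superpotential is the most general one allowed by the symmetries. It has no mass terms, and no Fayet--Iliopoulos term is used. For generic couplings, and to all orders in $1/M_{\rm Pl}$, it has a one-dimensional flat direction that breaks SO(10) directly to the standard model group. The massless fields on it are exactly those of the MSSM and one singlet, so that doublets and triplets are split without tuning. Only one Yukawa coupling enters the one-loop running along this direction. We therefore obtain the leading-logarithmic potential in closed form, with running couplings, gaugino masses and trilinear terms included. Its minimum gives $\MG\sim10^{16}$ GeV for a coupling of order one, independently of the overall size of the soft terms.}
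\maketitle

\section{Introduction}
Supersymmetric grand unified theories (GUTs) account for the quantum numbers of quarks and leptons and for the meeting of the gauge couplings in the minimal supersymmetric standard model (MSSM). The group SO(10) also places a whole family, with its right-handed neutrino, in one multiplet. However, the scale $\MG\simeq2\times10^{16}$ GeV is usually an input, unrelated to the reduced Planck mass $M\equiv M_{\rm Pl}\simeq2.4\times10^{18}$ GeV.

It has long been proposed that radiative corrections generate this scale \cite{Witten,Tabata,Gato}. In Goldberg's version \cite{Goldberg}, a soft mass squared that is positive at $M$ runs through zero, and a flat direction acquires a vacuum expectation value (VEV) near the crossing. His SU(5) model does not split doublets from triplets and, as we recall below, it leaves coloured exotics massless. Later models use flipped SU(5), which is not simple \cite{Dedes}, or SU(6) with two undetermined singlet VEVs and a Fayet--Iliopoulos term \cite{Bajc}. Fukuyama and Kikuchi \cite{FK} applied the idea to SO(10). They located the zeros of the soft masses for constant Yukawa couplings and vanishing gaugino masses, and adjusted two couplings to make two zeros coincide. The VEVs in their model, however, are only of the size $\ms$ of the soft masses.

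Other origins of $\MG$ include strong dynamics \cite{Cheng} and supergravity tadpoles \cite{Kolda}. Chacko, Luty and Pont\'on \cite{CLP} obtained the MSSM spectrum with a single modulus in SU(6), by omitting superpotential terms that the symmetries allow. Both they and Goldberg left SO(10) for future work. The SO(10) model of Ref.~\cite{HallRaby} has many flat directions, whose lifting was not studied. Generic SO(10) superpotentials with natural doublet--triplet splitting are known \cite{Maekawa,BPT}, but they take their scale from a Fayet--Iliopoulos term.

In this paper we give an SO(10) model that has a generic superpotential, a single modulus, no light exotics, natural doublet--triplet splitting and a radiatively determined scale. To our knowledge no earlier model with a simple gauge group has all these properties. We use the Dimopoulos--Wilczek VEV \cite{DW} and the spinor couplings of Barr and Raby \cite{BarrRaby}. The non-singlet Higgs fields, and the use of holomorphy to limit the operators, follow Maekawa \cite{Maekawa}. What is new is the symmetry and singlet sector, which leave exactly one scale free, and the calculation of that scale. The results on the flat direction and its spectrum hold to all orders in $1/M$. The potential is computed in the leading-logarithmic approximation, as in Refs.~\cite{Goldberg,FK}.

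\section{Toy model}
The obstacles are easiest to see in SU(5). A soft potential of order $\ms^2|\phi|^2$ can produce $|\phi|\gg\ms$ only along a direction on which the $F$- and $D$-terms vanish. For the superpotential $S\,\Tr\Sigma^2$ of Ref.~\cite{FK}, with $S$ a singlet and $\Sigma$ an adjoint, $F_S$ does not vanish in the hypercharge direction. Their SO(10) term $S\bar\psi\psi$ has the same defect. On the standard model (SM) singlet components, $F_S=0$ gives $\bar\psi\psi=0$ and $D=0$ gives $|\psi|=|\bar\psi|$, so the rank is not reduced.

A second adjoint $B$ provides a flat direction \cite{Goldberg}. With couplings suppressed,
\begin{equation}
W=\Tr\,B(\Sigma^2+S\Sigma)
\end{equation}
is stationary at $B=0$, $\Sigma=S\,{\rm diag}(2,2,2,-3,-3)$ for any $S$. The octets and weak triplets of $\Sigma$ and $B$ pair up, with masses $\pm5S$. The $({\bf3},{\bf2})_{-5/6}$ of $\Sigma$ is eaten, so that of $B$ stays massless.

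This is an instance of a general theorem \cite{FRV,CLRS}. Consider a four-dimensional GUT that contains SU(5) and has finitely many fields. If its vacuum preserves an $R$ transformation that commutes with SU(5) and acts nontrivially on $W$, its massless spectrum cannot be the MSSM plus singlets. The $R$ symmetry that protects the flat direction must therefore be broken on it. (Simultaneous breaking of $R$ and GUT symmetries is also discussed in Ref.~\cite{Antusch}.) A term $T\,\Tr B^2$ with a new singlet $T$ does this \cite{Bajc}, but $T$ is then a second modulus, unrelated to $S$.

The two moduli can be tied together. Let $W$ have degree 3 under a $U(1)_R$, let $\Sigma,S,T,B$ have degree 1, and add a singlet $X$ of degree $-2$. Impose also a $Z_5$ under which $\Sigma$ and $S$ are neutral, $T$ has charge 1, and $B$, $X$, $W$ have charge $-1$. The general superpotential is
\begin{align}
W={}&\Tr\,B(\Sigma^2+S\Sigma)+T\,\Tr B^2\nonumber\\
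&+\frac{X}{M^3}\left[T^5+P_5(S,\Sigma)\right]+O(XB,X^2)\,,
\end{align}
where $P_5$ is a quintic invariant. No term is made of $\Sigma,S,T$ alone, because a cubic monomial in them has charge 0, 1, 2 or 3. Now $F_X=0$ fixes $T/S$ to a number of order one. One modulus remains, no $R$ symmetry survives on it, and all other components of the adjoints are massive or eaten. We shall use the same device in SO(10).

\section{RG analysis}
We first compute the potential under three assumptions, which are verified for SO(10) in the next section.

(i) The fields divide into two sets, $\phi_i$ and $\chi$, with
\begin{equation}
W=\sum_\chi\chi\,f_\chi(\phi)+O(\chi^2)\,.
\label{form}
\end{equation}
There is a flat direction $\chi=0$, $\phi_i=n_iT$, where $T$ is a singlet among the $\phi_i$. On it, the kernel of $\partial f_\chi/\partial\phi_i$ is spanned by the flat direction and the gauge directions.

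(ii) The VEVs of the fields with a given quadratic Casimir $C_i$ are $D$-flat by themselves.

(iii) Among the $\chi$ is a real representation $B$ of dimension $N>2$. The only renormalizable term containing $B$ or any $\phi_i$ is $\frac12\lambda T\sum_\alpha B_\alpha^2$. The gauge beta function coefficient $b$ is positive.

The soft terms are a gaugino mass and
\begin{equation}
V_{\rm soft}=\sum m_i^2|\phi_i|^2+\Big(\sum\tau_i\phi_i\partial_iW+{\rm h.c.}\Big)\,,
\end{equation}
with similar terms for the $\chi$. At the scale $M$ the fields are canonical, all scalar masses equal $m_0>0$, and all $\phi_i$ have $\tau_i=\tau_0$. The gaugino mass there is $M_{1/2}$, and $A_0=\tau_T+2\tau_B$. We take these parameters to be real.

Put $t=\ln(M/\mu)$, $x=g^2/16\pi^2$ and $y=\lambda^2/16\pi^2$, and let $\zeta_i$ be the wave function factors, with $\zeta_i(0)=1$. The one-loop renormalization group (RG) equations \cite{Martin,Yamada} are
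\begin{align}
x'&=-2bx^2\,, & y'&=-(N+4)y^2+8C_Bxy\,,\nonumber\\
(\ln\zeta_T)'&=Ny\,, & (\ln\zeta_i)'&=-4C_ix\quad(i\ne T)\,,
\end{align}
where a prime denotes $d/dt$. They integrate like those for the top Yukawa coupling \cite{Ibanez}. Define
\begin{gather}
u=1+2bx_0t\,,\quad E=u^{4C_B/b}\,,\quad F=\int_0^tE(s)\,ds\,,\nonumber\\
D=1+(N+4)y_0F\,,\quad\nu=\frac N{N+4}\,,\quad s_i=\frac{2C_i}b\,.
\end{gather}
Then
\begin{equation}
x=\frac{x_0}u\,,\quad y=\frac{y_0E}D\,,\quad\zeta_T=D^\nu\,,\quad\zeta_i=u^{-s_i}\,.
\label{zeta}
\end{equation}

The soft terms follow by continuation into superspace \cite{Yamada,AGLR}. One substitutes
\begin{align}
x_0&\to x_0\exp[M_{1/2}(\theta^2+\bar\theta^2)+M_{1/2}^2\theta^2\bar\theta^2]\,,\nonumber\\
y_0&\to y_0\exp[-A_0(\theta^2+\bar\theta^2)+3m_0^2\theta^2\bar\theta^2]
\end{align}
in $\ln\zeta_i$. Its $\theta^2$ component is then $\tau_i-\tau_0$, and its $\theta^2\bar\theta^2$ component is $m_0^2-m_i^2$. Using $x_0\partial F/\partial x_0=tE-F$ and $x_0\partial E/\partial x_0=8C_BxtE$, we find
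\begin{align}
\tau_i&=\tau_0-s_iM_{1/2}(1-u^{-1})\,,\nonumber\\
m_i^2&=m_0^2+s_iM_{1/2}^2(1-u^{-2})\qquad(i\neq T)\,,\nonumber\\
\tau_T&=\tau_0-\nu\rho\bar A\,,\nonumber\\
m_T^2&=m_0^2-\nu\rho\big[3m_0^2+(1-\rho)\bar A^2+GM_{1/2}^2\big]\,,
\label{soft}
\end{align}
where
\begin{gather}
\rho=1-1/D\,,\qquad\bar A=A_0-(\xi-1)M_{1/2}\,,\nonumber\\
\xi=tE/F\,,\qquad G=8C_Bxt\,\xi-(\xi-1)^2\,.
\end{gather}
Integration by parts shows that $\xi-1$ is the average of the increasing function $8C_Bx(s)s$ over $[0,t]$, with weight $E$. Hence $0\le\xi-1\le8C_Bxt$, and $G\ge0$.

The potential on the flat direction is not just the sum of the mass terms, because the trilinear terms shift the $\chi$. To leading order in $\ms$ over the heavy masses, the $F_\chi$- and $D$-terms confine $\phi$ to the flat direction. In canonical fields the rest of the potential is
\begin{equation}
V=\sum_i|\partial_iW+\tau_i\phi_i^*|^2+\sum_i(m_i^2-\tau_i^2)|\phi_i|^2\,.
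\end{equation}
As the $\chi$ vary, $\partial_iW=\sum\chi\,\partial_if_\chi$ runs over all covectors that annihilate the kernel in (i). Minimizing over $\chi$ therefore leaves only the projection of the vector $\tau_i\phi_i$ on that kernel. Its gauge components vanish by (ii), so the first sum becomes $(\sum\tau_i|\phi_i|^2)^2/\sum|\phi_i|^2$.

The running stops at $\mu\sim|T|$, where $B$ and the broken gauge multiplets decouple. From now on $t=\ln(M/|T|)$, with $T$ normalized at the scale $M$. With $w_i=|n_i|^2\zeta_i$ and $\bar\tau=\sum w_i\tau_i/\sum w_i$, we obtain
\begin{equation}
V=M^2e^{-2t}U(t)\,,\quad U=\sum_iw_i\big[m_i^2-(\tau_i-\bar\tau)^2\big]\,.
\label{V}
\end{equation}
Equations (\ref{zeta}), (\ref{soft}) and (\ref{V}) give the complete leading-logarithmic potential. The omitted one-loop terms without a logarithm are comparable to a shift of $t$ by a constant of order one. Higher K\"ahler operators give relative corrections of order $|T|^2/M^2$.

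This potential always has a minimum away from the origin. Indeed $U(0)>0$, and since $G\ge0$,
\begin{gather}
U\le-m_0^2\,\Phi(D)+\sum_{i\ne T}w_im_i^2\,,\nonumber\\
\Phi(D)=(3\nu-1)D^\nu-3\nu D^{\nu-1}\,.
\label{bound}
\end{gather}
The sum is bounded, whereas $\Phi\to\infty$ as $t\to\infty$, because $3\nu>1$. So $U$ becomes negative. As $|U|$ grows at most like a power of $t$, $V$ tends to zero at large $t$. Thus \emph{for every $\lambda_0\ne0$, $m_0>0$, $A_0$ and $M_{1/2}$, the potential (\ref{V}) attains a negative minimum at a finite $t_*>0$}. Since $U$ is homogeneous in the soft parameters, $t_*$ depends only on their ratios.

For $A_0=M_{1/2}=0$ the minimum can be located sharply. The bound (\ref{bound}) is then an equality,
\begin{equation}
U=m_0^2\,[R-\Phi(D)]\,,\qquad R=\sum_{i\ne T}|n_i|^2u^{-s_i}\,.
\end{equation}
Here $d\Phi/dD$ is positive and decreasing, and $-R'$ is non-negative and non-increasing. Also $D'\propto E$, and $E'/E\le\sigma\equiv8C_Bx_0$. It follows that $-U'e^{-\sigma t}$ is positive and non-increasing. In particular, $U$ has exactly one zero $t_0$.

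Assume $\sigma<2$. Then $(U'-2U)'\ge(2-\sigma)(-U')>0$, so $V$ has exactly one stationary point, a nondegenerate minimum. At this point
\begin{equation}
\frac12=\frac{U(t_*)}{U'(t_*)}=\int_{t_0}^{t_*}\frac{U'(s)}{U'(t_*)}\,ds\ge\frac{1-e^{-\sigma(t_*-t_0)}}{\sigma}\,,
\end{equation}
and therefore
\begin{equation}
0<t_*-t_0\le-\frac1\sigma\ln\Big(1-\frac\sigma2\Big)\,.
\label{window}
\end{equation}

\section{SO(10) model}
The symmetry is $SO(10)\times U(1)_R\times Z_7\times Z_2$, and the fields are listed in Table~\ref{fields}. We write the $R$ charge as $2d/5$ and call $d$ the degree. The superpotential has $d=5$ and $Z_7$ charge $q=-1$, and it is even under $Z_2$. Every allowed operator is included, suppressed by the appropriate power of $M$. The three families $\Psi_i$ are the only fields of half-integer degree, so matter parity is automatic.

\begin{table}
\caption{Field content. The upper block contains the fields $\phi$, which have VEVs. The lower block contains the fields $\chi$.}
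\label{fields}
\centering
\begin{tabular}{ccccc}
\hline
field & SO(10) & $d$ & $q$ & $Z_2$\\
\hline
$S$ & ${\bf1}$ & 1 & 0 & $+$\\
$T$ & ${\bf1}$ & 1 & 1 & $+$\\
$Z_1,Z_2$ & ${\bf1}$ & 1 & 1 & $-$\\
$A$ & ${\bf45}$ & 1 & 0 & $-$\\
$\psi$ & ${\bf16}$ & 1 & 1 & $+$\\
$\bar\psi$ & $\overline{\bf16}$ & 1 & 0 & $+$\\
\hline
$B$ & ${\bf45}$ & 2 & $-1$ & $-$\\
$\psi'$ & ${\bf16}$ & 2 & $-2$ & $-$\\
$\bar\psi'$ & $\overline{\bf16}$ & 2 & $-3$ & $-$\\
$Y$ & ${\bf1}$ & 2 & $-2$ & $+$\\
$X$ & ${\bf1}$ & $-2$ & $-1$ & $+$\\
$H$ & ${\bf10}$ & 2 & 0 & $+$\\
$H'$ & ${\bf10}$ & 1 & $-1$ & $-$\\
$\Psi_i$ & ${\bf16}$ & $3/2$ & 3 & $+$\\
\hline
\end{tabular}
\end{table}

The operators can be enumerated. A product of $\chi$ fields with total charges $(d,q)$ must multiply exactly $k=5-d$ fields $\phi$. The number $n$ of factors $T$, $Z_{1,2}$ or $\psi$ among them must satisfy
\begin{equation}
n\equiv-1-q\pmod7\,,\qquad0\le n\le k\,.
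\label{rule}
\end{equation}
A term without any $\chi$ would need $k=5$ and $n=6$. Hence $W$ has the form (\ref{form}) to all orders in $1/M$.

\begin{table}
\caption{Solutions of Eq.~(\ref{rule}). The last column lists the factors allowed by $Z_2$ and gauge invariance.}
\label{ops}
\centering
\begin{tabular}{cccl}
\hline
$\chi$ fields & $k$ & $n$ & $\phi$ factors\\
\hline
$B$ & 3 & 0 & $A^3,\ A\,\Tr A^2,\ S^2A$\\
$\bar\psi'$ & 3 & 2 & $TA\psi,\ SZ_{1,2}\psi$\\
$\psi'$ & 3 & 1 & $TA\bar\psi,\ SZ_{1,2}\bar\psi$\\
$Y$ & 3 & 1 & $S\bar\psi\psi,\ S^2T,\ T\,\Tr A^2$\\
$X$ & 7 & 0 & only $S,A,\bar\psi$\\
$X$ & 7 & 7 & only $T,Z_{1,2},\psi$\\
$H$ & 3 & 6 & none\\
$H'$ & 4 & 0 & $SA\bar\psi\bar\psi$\\
\hline
$BB$ & 1 & 1 & $T$\\
$B\psi',\ B\bar\psi',\ \psi'\bar\psi'$ & 1 & 2, 3, 4 & none\\
$HH,\ H\psi',\ H\bar\psi'$ & 1 & 6, 1, 2 & none\\
$HH'$ & 2 & 0 & $SA$\\
$H'H'$ & 3 & 1 & $S^2T,\ TA^2,\ S\bar\psi\psi$\\
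$H'\psi'$ & 2 & 2 & $T\psi$\\
$H'\bar\psi'$ & 2 & 3 & none\\
$\Psi_i\Psi_j$ & 2 & 0 & $\bar\psi\bar\psi$\\
\hline
\end{tabular}
\end{table}

The vacuum and the masses depend only on terms at most quadratic in the $\chi$. Table~\ref{ops} lists all the linear terms, and all the quadratic terms that can give mass to a field with SM charges or to a matter field. Thus
\begin{align}
W={}&\frac{\lambda}2T\sum_{m<n}B_{mn}^2+Y_{10}^{ij}\Psi_i\Psi_jH\nonumber\\
&+\frac1M\Tr\,B(\kappa_1A^3+\kappa_2A\,\Tr A^2+\kappa_3S^2A)\nonumber\\
&+\frac1M\big[\bar\psi'(\beta T\hat A+S\ell)\psi+\bar\psi(\bar\beta T\hat A+S\bar\ell)\psi'\big]\nonumber\\
&+\frac YM(\gamma_1S\bar\psi\psi+\gamma_2S^2T+\gamma_3T\,\Tr A^2)\nonumber\\
&+\frac X{M^5}\big[P(S,A)+Q(T,Z_1,Z_2)\big]\nonumber\\
&+\frac hMS\,HAH'+\frac{h'}{2M^2}S^2T\,H'H'\nonumber\\
&+\frac1MY_{16}^{ij}\Psi_i\Psi_j\bar\psi\bar\psi+\cdots\,.
\label{W}
\end{align}
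Here $\ell$ and $\bar\ell$ are linear forms in $Z_1,Z_2$, and $P$ and $Q$ are general invariants of degree 7. The components $A_{mn}$ and $B_{mn}$ with $m<n$ are canonical, and $\hat A$ is $A$ in the spinor representation. The dots stand for all other allowed terms, which are retained in what follows.

Only the first line of Eq.~(\ref{W}) is renormalizable. To see this, note that at most three fields can reach degree 5 only as $(\frac32,\frac32,2)$ or $(2,2,1)$. The first case gives $\Psi\Psi H$. In the second, $Z_7$ allows $HHH'$, or one $\phi$ times $HB$, $H\psi'$, $HY$ or $BB$. Gauge invariance and $Z_2$ leave only $TBB$. The Dynkin indices add up to 32, so $b=32-24=8$. This verifies assumption (iii).

We now find the flat direction. Set $\chi=0$, so that all $F_\phi$ vanish. The general SM-invariant configuration has SU(5) singlet VEVs $v,\bar v$ for $\psi,\bar\psi$, and
\begin{equation}
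A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes{\rm diag}(a,a,a,\tilde a,\tilde a)\,.
\end{equation}
We normalize $\hat A$ to have eigenvalues $\pm a\pm a\pm a\pm\tilde a\pm\tilde a$, with $3a+2\tilde a$ on the SU(5) singlet. Only the SM singlet components of the $F_\chi$ can be nonzero. The terms of $F_X$ with spinors contain only $\psi$ or only $\bar\psi$, so they vanish here by $B-L$ invariance. For $v\bar v\neq0$ six equations remain:
\begin{align}
a\,[\kappa_3S^2-\kappa_1a^2-\kappa_2(6a^2+4\tilde a^2)]&=0\,,\nonumber\\
\tilde a\,[\kappa_3S^2-\kappa_1\tilde a^2-\kappa_2(6a^2+4\tilde a^2)]&=0\,,\nonumber\\
\beta T(3a+2\tilde a)+S\ell&=0\,,\nonumber\\
\bar\beta T(3a+2\tilde a)+S\bar\ell&=0\,,\nonumber\\
P(S,A)+Q(T,Z_1,Z_2)&=0\,,\nonumber\\
\gamma_1Sv\bar v+T[\gamma_2S^2-\gamma_3(6a^2+4\tilde a^2)]&=0\,.
\label{F}
\end{align}
For generic couplings they can be solved one after another:
\begin{gather}
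\tilde a=0\,,\qquad\frac{a^2}{S^2}=\frac{\kappa_3}{\kappa_1+6\kappa_2}\,,\qquad
\frac{\ell}{\beta T}=\frac{\bar\ell}{\bar\beta T}=-\frac{3a}S\,,\nonumber\\
\frac{S^7}{T^7}=-\frac{Q(1,Z_1/T,Z_2/T)}{P(1,A/S)}\,,\nonumber\\
\frac{v\bar v}{ST}=\frac{6\gamma_3a^2/S^2-\gamma_2}{\gamma_1}\,.
\label{vac}
\end{gather}
The values of $P$ and $Q$ are generically nonzero, since they contain the free coefficients of $S^7$ and $T^7$. The $D$-term of $A$ vanishes, and that of the spinors vanishes for $|v|=|\bar v|$. This is assumption (ii).

All VEVs are thus fixed multiples of $T$, which is free. The adjoint preserves $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ and the spinors preserve SU(5), so the unbroken group is that of the SM. The gauge singlet VEVs break the global symmetry to matter parity, and the theorem of Refs.~\cite{FRV,CLRS} does not apply.

Next we determine the spectrum, one SM representation at a time. Let $\epsilon=|T|/M=e^{-t}$. By $U(1)_R$, the mass term joining fields of degrees $d_i$ and $d_j$ is proportional to $M\epsilon^{5-d_i-d_j}$. There is no mass term between two $\phi$ fields, and the $\Psi_i$ do not mix with the Higgs sector.

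\emph{Singlets.} Apart from the eaten one, the Higgs sector has seven singlets of type $\phi$ and six of type $\chi$. At fixed $T$ use the variables $a/S$, $\tilde a/S$, $\ell$, $\bar\ell$, $S$, $v\bar v$, in this order. The Jacobian of Eqs.~(\ref{F}) at the solution is then triangular, with diagonal
\begin{equation}
-2\kappa_3S^3,\quad\kappa_1a^2S,\quad S,\quad S,\quad7P/S,\quad\gamma_1S\,.
\end{equation}
The $\chi\phi$ block of the mass matrix therefore has rank six. Whatever the $\chi\chi$ block is, exactly one singlet is massless, namely the modulus. The inverse of the remaining mass matrix has entries of order $\epsilon^{d_i+d_j-5}/M$, and its $\chi\chi$ block vanishes. Its largest entries have $d_i+d_j=-1$, so all the other singlets have masses of order $\epsilon^6M$ or more. The right-handed neutrinos get masses of order $Y_{16}\bar v^2/M$.

\emph{$({\bf8},{\bf1})_0$ and $({\bf1},{\bf3})_0$.} These occur in $A$ and $B$ only. The fluctuation $\delta A$ commutes with $A$ and has $\Tr A\,\delta A=0$. The matrix multiplying $B$ in Eq.~(\ref{W}) therefore varies by $\kappa_1(3A^2+a^2)\delta A$. Since $A^2=-a^2$ on the colour block and $A^2=0$ on the weak block, the $AB$ mass terms have magnitudes
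\begin{equation}
m_8=4|\kappa_1a^2|/M\,,\qquad m_3=2|\kappa_1a^2|/M\,.
\end{equation}
The two determinants have magnitudes $m_8^2$ and $m_3^2$, and do not vanish.

\emph{$({\bf3},{\bf2})_{-5/6}$.} The component in $A$ is eaten by a vector multiplet of mass $M_V=g|a|$. The component in $B$ has mass $\lambda T$.

\emph{$({\bf3},{\bf2})_{1/6}$, $(\bar{\bf3},{\bf1})_{-2/3}$ and $({\bf1},{\bf1})_1$.} These form a ${\bf10}$ of SU(5). The corresponding generators are broken by $v$, so the components in $\psi$ and $\bar\psi$ can be gauged away. With rows $(A,B,\psi')$ and columns $(A,B,\bar\psi')$, the mass matrix is
\begin{equation}
\begin{pmatrix}0&*&j\\ *&\lambda T&0\\ \bar\jmath&0&0\end{pmatrix},\qquad\det=-\lambda Tj\bar\jmath\ne0\,.
\label{ten}
\end{equation}
The entries $j\propto\beta Tv/M$ and $\bar\jmath\propto\bar\beta T\bar v/M$ come from these same generators acting on the spinor VEVs. They are nonzero and SU(5) symmetric.

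\emph{$(\bar{\bf3},{\bf1})_{1/3}$ and $({\bf1},{\bf2})_{-1/2}$.} With rows $(H,H',\psi,\psi')$ and columns $(H,H',\bar\psi,\bar\psi')$, Table~\ref{ops} gives
\begin{equation}
\begin{pmatrix}0&m_H&0&0\\-m_H&m'&\delta_1&0\\0&0&0&m\\0&\delta_2&\bar m&0\end{pmatrix}.
\end{equation}
The eigenvalue of $\hat A$ is $-a$ on the triplet and $-3a$ on the doublet. Hence $m=-4\beta Ta/M$ and $m=-6\beta Ta/M$ respectively, and likewise for $\bar m$ with $\bar\beta$. For the triplets $|m_H|=|hSa|/M$, and the determinant has magnitude $|m_H^2m\bar m|\ne0$. For the doublets $m_H=\delta_1=0$, because in both operators $A$ acts on the vector index of $H'$. The doublets of $H$ are then massless. The remaining determinant is $-m'm\bar m$, which is nonzero for generic $h'$.

This exhausts the fields and establishes assumption (i). We conclude that \emph{for generic couplings, and to all orders in $1/M$, the massless fields on the flat direction (\ref{vac}) are exactly those of the MSSM and the modulus $T$}. The non-renormalization theorem preserves this result in perturbation theory.

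Some charged states lie below $|T|$, so we must relate $T$ to the scale at which the MSSM couplings meet. At one loop,
\begin{equation}
\frac{8\pi^2}{g_a^2(\mu)}=\frac{8\pi^2}{g_0^2}+b_a\ln\frac M\mu+\sum_Ib_a^I\ln\frac M{m_I}\,,
\label{run}
\end{equation}
where $b_a=(\frac{33}5,1,-3)$ and $I$ runs over the heavy multiplets. For a chiral multiplet $b_a^I$ is its index, and for a massive vector multiplet it is $-2$ times its index.

The states of Eq.~(\ref{ten}) drop out of differences of couplings. Indeed, passing to fields orthogonal to the Goldstone direction multiplies $j\bar\jmath$ by $M_I^2/M_0^2$. Here $M_I$ is the vector mass in that channel, and $M_0$ is its SU(5) symmetric value at $a=0$. The vector multiplet cancels the dependence on $M_I$ in Eq.~(\ref{run}), and the rest is SU(5) symmetric.

Following Ref.~\cite{HMY}, we add the three equations (\ref{run}) with weights $(5,-3,-2)$, and define $\MG$ as the scale where the sum vanishes. The weighted coefficient is 36 for the MSSM and $-6$ for each octet or weak triplet. It is 12 for a $({\bf3},{\bf2})_{-5/6}$ pair, and zero for colour triplet and doublet pairs. Hence $\MG^3=M_V^2m_8m_3/|\lambda T|$. With $r_A=3|a/T|^2$, and $T$ at the minimum, this becomes
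\begin{equation}
\MG=\frac{2r_A}3\left|\frac{g^2\kappa_1^2}{\lambda}\right|^{1/3}M_{\rm Pl}\,\exp\Big(-\frac53t_*\Big)\,.
\label{MGUT}
\end{equation}
The VEVs lie somewhat above $\MG$, as is familiar when octets and triplets are lighter than the vector bosons \cite{Bachas}. For a prefactor near one, the observed value needs $t_*\simeq2.9$.

The weights $(-1,3,-2)$ give $\frac{12}5$ for the MSSM, $-6$ for an octet and $6$ for a weak triplet. They give zero for a $({\bf3},{\bf2})_{-5/6}$ pair, and $\mp\frac{12}5$ for colour triplet and doublet pairs. All three couplings therefore meet if
\begin{equation}
(m_8/m_3)^5\,|m_H^2/m'|=32\,|m_H^2/m'|=\MG\,,
\label{second}
\end{equation}
with $m_H$ the triplet entry and $m'$ the doublet entry. This is the analogue of the condition that fixes the triplet mass in minimal SU(5). It can be met by the choice of $h$, which affects neither $t_*$ nor Eq.~(\ref{MGUT}).

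For $SU(3)_c$, the four charged sectors above contribute $12t$, $2t$, $15t$ and $8t$ to the sum in Eq.~(\ref{run}), and the vectors contribute $-10t$. Up to logarithms of couplings, $2\pi/\alpha_{\rm GUT}=2\pi/\alpha_0+22t_*$. Thus $\alpha_{\rm GUT}\simeq1/24$ corresponds to the perturbative value $\alpha_0\simeq1/14$ at the Planck scale.

It remains to compute $t_*$. In Sect.~3 we put $N=45$, $C_A=C_B=b=8$ and $C_\psi=45/8$. The weights in Eq.~(\ref{V}) become
\begin{equation}
w_i=\big(D^{45/49},\ r_0,\ r_Au^{-2},\ r_\psi u^{-45/32}\big)\,,
\end{equation}
where $r_0=(|S|^2+|Z_1|^2+|Z_2|^2)/|T|^2$ and $r_\psi=2|v/T|^2$. By Eq.~(\ref{vac}), the three ratios $r_0,r_A,r_\psi$ can be chosen independently. As an example we take them all equal to one, with $A_0=0$. We set $x_0=1/176$, which is $\alpha_0\simeq1/14$, and $y_0=2x_0$, which is $\lambda_0\simeq1.34$. Then
\begin{equation}
u=1+\frac t{11}\,,\quad D=1+\frac{49}{40}(u^5-1)\,,\quad\xi=\frac{5u^4(u-1)}{u^5-1}\,.
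\end{equation}
Substitution in Eqs.~(\ref{soft}) and (\ref{V}) gives Table~\ref{values}.

\begin{table}
\caption{Values of the closed expression (\ref{V}) in the example.}
\label{values}
\centering
\begin{tabular}{lccc}
\hline
$t$ & 2.20 & 2.75 & 3.30\\
\hline
$u$ & 1.20 & 1.25 & 1.30\\
$D$ & 2.823 & 3.513 & 4.323\\
$\zeta_T$ & 2.594 & 3.171 & 3.836\\
$U/m_0^2$ for $M_{1/2}=0$ & $+0.45$ & $-0.71$ & $-2.01$\\
$U/m_0^2$ for $M_{1/2}=m_0$ & $-0.32$ & $-2.43$ & $-5.03$\\
\hline
\end{tabular}
\end{table}

The factor $e^{-2t}$ falls by $e^{1.1}\simeq3.00$ from one column to the next. In both cases, therefore, $V$ is lower in the middle column than in the outer ones. Since $U$ is linear in $M_{1/2}^2$, the same holds for all $0\le M_{1/2}\le m_0$, and there is a minimum with
\begin{equation}
2.2<t_*<3.3\,.
\end{equation}
The inequalities are strict, so this remains true on an open set of couplings and soft terms. For $M_{1/2}=0$ we have $t_0\simeq2.4$ and $\sigma=4/11$. The minimum is then unique, and Eq.~(\ref{window}) gives $t_*<t_0+0.56$.

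In this range $\epsilon^6M>10^9$ GeV. The expansion in $\ms$ over the heavy masses is therefore justified for $\ms\ll10^9$ GeV, and the minimum is stable in all heavy directions. Taking $\kappa_1=2$, the prefactor in Eq.~(\ref{MGUT}) is about $0.9$, and to leading-logarithmic accuracy
\begin{equation}
0.9\times10^{16}\ {\rm GeV}\lesssim\MG\lesssim6\times10^{16}\ {\rm GeV}\,.
\end{equation}
Equation (\ref{second}) is satisfied for $h\sim0.1$ if $h'\sim1$.

\section{Conclusion}
We have shown that running soft masses can break SO(10) to the MSSM at the observed unification scale, with a generic superpotential whose only dimensionful parameter is $M_{\rm Pl}$. A single modulus controls both the adjoint and the spinor VEVs, so no coincidence between two transmutation scales is needed. The same symmetries protect the flat direction and the Higgs doublets to all orders in $1/M_{\rm Pl}$, while allowing masses for all exotics. The scale is given by Eq.~(\ref{MGUT}), where $t_*$ minimizes the explicit potential (\ref{V}).

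The result has the following limits. The minimum is local: we kept the MSSM scalars at zero and did not compare with other flat directions. The global symmetries are assumed to be respected at the Planck scale, and the phase of $T$ remains a light pseudoscalar. The matter sector has a single Dirac Yukawa matrix and must be extended to fit the fermion masses and mixings. Once supersymmetry is broken, $X\sim\ms/\epsilon^5$, and the allowed operator $XH^2S^3/M^3$ gives a $\mu$ term of order $\ms/\epsilon^2$. A value $\mu\sim\ms$ thus needs a coefficient of order $\epsilon^2$. Finally, Eq.~(\ref{second}) implies a rather low effective triplet mass, so we expect proton decay to require heavy superpartners. We have not analysed that constraint, but raising all the soft terms together leaves $t_*$ unchanged.

\end{document}
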